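\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Sticky shells and the Einstein--dust equations\\ in Gowdy symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study self-gravitating dust on the three-torus in Gowdy symmetry, where smooth solutions can end in shell-crossing singularities. We replace the dust by finitely many thin shells which interact with nonlinear gravitational waves and merge when they meet. These shells obey a quantitative sticky particle property that is uniform in their number. We use it to show that initial data of any size, with a measure as density, have a global weak solution with a locally Lipschitz metric. The solution contains the classical development and satisfies entropy inequalities. For expanding data, its future is foliated by the level sets of the area of the symmetry orbits, and this area tends to infinity.
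\end{abstract}

\section{Introduction}
This paper concerns the {\it Einstein--dust equations}
\be\label{ED}
G_{\alpha\beta}=8\pi\rho\, u_\alpha u_\beta,\qquad g(u,u)=-1.
\ee
The unknowns are a Lorentzian metric $g$ with Einstein tensor $G$, a density $\rho\ge0$ and a four-velocity $u$. These equations describe pressureless matter moving under its own gravity. Layers of such matter can run into each other in finite time, and the smooth solution then ends at a {\it shell-crossing singularity}. Our goal is to continue solutions through all such singularities in a class of spacetimes that carry gravitational waves.

We will work with {\it Gowdy symmetric} metrics on the three-torus,
\be\label{metric}
g=e^{2\omega}(-dt^2+dx^2)+R\left(e^P(dy+Q\,dz)^2+e^{-P}dz^2\right).
\ee
Here $\omega,P,Q$ and $R>0$ depend on $t\ge0$ and $x\in\T=\R/\mathbb Z$. The function $R$ is the area of the symmetry orbits, and $\phi=(P,Q)$ describes the two polarizations of the waves. We measure derivatives of $\phi$ in the hyperbolic metric $dP^2+e^{2P}dQ^2$. The symmetry forces $u$ to be orthogonal to the orbits, so we can write
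$$
u=\frac{e^{-\omega}}{\sqrt{1-v^2}}(\partial_t+v\partial_x),\qquad 8\pi Re^{2\omega}\rho=(1-v^2)m
$$
in terms of a velocity $v\in(-1,1)$ and an energy density $m\ge0$. Set
$$
D_\pm=\partial_t\pm\partial_x,\qquad a_\pm=D_\pm R,\qquad \nu=\omega+\tfrac12\log R,\qquad q_\pm=(1\mp v)m.
$$
Then \eqref{ED} is equivalent to the {\it wave equations}
\be\label{wave}
\begin{aligned}
D_+D_-P&=e^{2P}D_+Q\,D_-Q-\frac{a_+D_-P+a_-D_+P}{2R},\\
D_+D_-Q&=-D_+P\,D_-Q-D_-P\,D_+Q-\frac{a_+D_-Q+a_-D_+Q}{2R},\\
D_+D_-\nu&=-\frac{a_+a_-}{4R^2}-\frac14\langle D_+\phi,D_-\phi\rangle,
\end{aligned}
\ee
the {\it area equation}
\be\label{area}
D_+D_-R=(1-v^2)m,
\ee
and the {\it constraints}
\be\label{constraint}
\pm\partial_xa_\pm=\tfrac12F_\pm-q_\pm,\qquad F_\pm:=2a_\pm D_\pm\nu-\frac{a_\pm^2}{2R}-\frac R2|D_\pm\phi|^2.
\ee
We abbreviate $\Phi=(\nu,P,Q)$ and $U=(R,\Phi,D_+\Phi,D_-\Phi)$, and we write \eqref{wave} as $D_+D_-\Phi=\Nl(U,a_+,a_-)$.

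Matter will concentrate, so $m$ has to be a measure. Functions and measures on $\T$ will be identified with periodic ones on $\R$. A {\it triangle} is a set $\{0\le t\le t_0-|x-x_0|\}$, and a {\it past set} is a union of triangles.

\begin{defn}
An {\it initial data set} consists of the following objects on $\T$: Lipschitz values of $U$ with $R>0$ and $D_+\Phi-D_-\Phi=2\partial_x\Phi$; bounded functions $a_\pm$ with $a_+-a_-=2\partial_xR$; a nonzero finite measure $m_0\ge0$; and a Borel $v_0$ with $\sup|v_0|<1$. They are required to satisfy \eqref{constraint}.

A {\it weak solution} on a relatively open past set $\Omega\subset[0,\infty)\times\T$ consists of a locally Lipschitz $U$ with $R>0$, a Radon measure $m=m_t\,dt\ge0$, and a Borel $v$ locally bounded away from $\pm1$, such that \eqref{wave}--\eqref{constraint} hold in the sense of distributions. It {\it has the given data} if $U(0,\cdot)$ is the given function and $a_\pm(t,\cdot)$ converges to the given $a_\pm$ in $L^1$ as $t\to0^+$.
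\end{defn}

\begin{rem}
A weak solution satisfies \eqref{ED} in the sense of distributions, as defined for locally Lipschitz metrics in \cite{GT}. Indeed, for smooth metrics \eqref{metric},
$$
R\,G(D_+,D_-)=D_+D_-R,\qquad R\,G(D_\pm,D_\pm)=F_\pm-D_\pm^2R.
$$
The mixed components of $G$ vanish identically. The three components along the orbits are invertible linear combinations of the components of $D_+D_-\Phi-\Nl$, with coefficients that are smooth functions of $(R,\Phi)$. These identities extend to locally Lipschitz metrics by mollification.
\end{rem}

Our solutions will be limits of systems of thin shells, in which $m_t=\sum_im_i(t)\delta_{\gamma_i(t)}$. The $i$th shell has null momenta $q_i^\pm=(1\mp v_i)m_i$ and moves according to
\be\label{ODE}
\dot\gamma_i=v_i=\frac{q_i^--q_i^+}{q_i^-+q_i^+},\qquad \dot q_i^\pm=(1\pm v_i)\,\overline k_\pm\,q_i^\pm,\qquad k_\pm:=D_\pm\nu-\frac{a_\pm}{2R}.
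\ee
A bar denotes the average of the two one-sided limits at the shell. As $k_\pm=D_\pm\omega$, this is the geodesic equation for the averaged connection. Shells that meet merge, and their momenta $q_i^\pm$ add. We will show that the trajectories satisfy the {\it quantitative sticky particle property}
\be\label{QSPP}
\frac{|\gamma_i(t)-\gamma_j(t)|}{t^C}\le\frac{|\gamma_i(s)-\gamma_j(s)|}{s^C},\qquad 0<s\le t,
\ee
locally, with $C$ independent of the number of shells. This prevents shells with different velocities from occupying the same point in the limit. As a result, the limiting matter is again dust.

For any initial data set, $a_+$ and $a_-$ are both positive or both negative (Lemma \ref{sign}). We call the data {\it expanding} or {\it contracting} accordingly. By a {\it classical solution} we mean a smooth solution on a relatively open past set whose flow lines are geodesics; the last condition is automatic where $m>0$. We can now state our result.

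\begin{thm}\label{main}
Every initial data set has a weak solution on $\Omega=\{0\le t<T(x)\}$, where $T$ is either identically $+\infty$ or positive and $1$-Lipschitz, with the following properties.

$(i)$ If the data are expanding, then $R(t,x)\to\infty$ as $t\uparrow T(x)$ for each $x$. For $r>\max R(0,\cdot)$, the level sets $\{R=r\}$ are compact spacelike Lipschitz graphs, and they foliate their future. Moreover, there is a constant $M$ such that
\be\label{lapse}
0<-g(\nabla R,\nabla R)\le M\sqrt R\quad\text{almost everywhere in }\Omega.
\ee

$(ii)$ If the data are contracting, then either $T\equiv+\infty$ or $R(t,x)\to0$ as $t\uparrow T(x)$ for each $x$.

$(iii)$ For each compact $K\subset\Omega$ there is $C$ such that
\be\label{Oleinik}
v(t,x')-v(t,x)\le\frac Ct(x'-x)
\ee
for almost every $t>0$ and $m_t$ almost every $x<x'$ with $\{t\}\times[x,x']\subset K$. The rest mass density $\mu=e^{-\omega}\sqrt{1-v^2}\,m$ satisfies
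\be\label{restmass}
\partial_t\mu+\partial_x(v\mu)\ge0.
\ee

$(iv)$ If a classical solution on $\mathcal D$ has the same data, then $\mathcal D\subset\Omega$, and the two solutions have the same metric and stress-energy tensor on $\mathcal D$.
\end{thm}

Inequality \eqref{lapse} says that the lapse of the foliation by $R$ is at least $M^{-1/2}R^{-1/4}$, which is not integrable at infinity. Equality holds for the Einstein--de Sitter solution $R=e^{2\omega}=t^4$ with $M=16$. Inequality \eqref{restmass} says that collisions turn kinetic energy into rest mass. Both alternatives in $(ii)$ occur. To see this, take $\phi$ constant, $v=0$ and
$$
\dot R=R_*^{3/4}-R^{3/4},\qquad \nu=\log|\dot R|+\tfrac14\log R,\qquad m=\ddot R,\qquad R(0)>R_*\ge0.
$$
Then $R$ vanishes in finite time if $R_*=0$, and decreases to $R_*$ as $t\to\infty$ otherwise. We do not claim uniqueness of weak solutions outside the classical development.

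Global foliations of Gowdy spacetimes were constructed by Moncrief in vacuum \cite{Moncrief} and by Andr\'easson for collisionless matter \cite{Andreasson}. For fluids with shocks, the theory was begun in \cite{BLSS} and made global by LeFloch and Rendall \cite{LR}; see also \cite{GL} and the recent finite-energy theory of Le Floch and LeFloch \cite{LL1,LL2}. To our knowledge, the fluid results all require a positive sound speed. For dust, global geometric foliations can fail in the smooth category \cite{IR}. Theorem \ref{main} supplies the missing pressureless case.

The problem of passing through a shell crossing has mostly been studied in spherical symmetry, where these singularities can be naked \cite{YSM}. Early extensions appear in \cite{PH,CO}. Nolan \cite{Nolan} obtained weak solutions with discontinuous metrics, and Tegai \cite{Tegai} inserted a thin shell in the sense of Israel \cite{Israel}. The closest result we know of is due to Smith \cite{Smith}. He continues spherical solutions beyond nondegenerate crossings, with uniqueness in a piecewise smooth class, and constructs developments containing finitely many shells which may merge. Spherical symmetry excludes gravitational waves. Theorem \ref{main} allows waves of any size, requires no nondegeneracy, and does not limit the number of shells.

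Our starting point is an idea of Hynd \cite{Hynd}. He showed that Newtonian sticky particles with a semiconvex interaction potential satisfy an inequality like \eqref{QSPP}, and he used it to pass to the limit of infinitely many particles; this approximation goes back to Brenier and Grenier \cite{BG}. Here $\omega$ plays the role of the potential. Its semiconvexity cannot be assumed and must be derived from the Einstein equations. The main step is a large data bound for the jumps of $\log a_\pm$ across the shells. We also use light cone estimates in the manner of \cite{Moncrief}, the standard conservation law for colliding shells \cite{LMW}, and the relative entropy method \cite{Dafermos}.

In section \ref{ShellSect}, we construct the shell systems and prove \eqref{QSPP}. We pass to the limit in section \ref{LimitSect} and prove Theorem \ref{main} in section \ref{SolSect}. The appendix solves the shell equations between collisions.

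\section{Sticky shell trajectories}\label{ShellSect}
Fix an initial data set. We begin with a version of an observation from \cite{Chrusciel,Rendall}.

\begin{lem}\label{sign}
The initial functions $a_+$ and $a_-$ are bounded away from zero and have the same sign.
\end{lem}
\begin{proof}
Let $b=D_+\nu-a_+/4R$ and $f(x)=a_+(x)\exp(-\int_0^xb)$. By \eqref{constraint}, $f$ is nonincreasing on $\R$. As $m_0\neq0$, its one-sided limits satisfy $f(x+1)<f(x)$. By periodicity, $f(x+1)=\kappa f(x)$ for a constant $\kappa>0$. Thus $(\kappa-1)f<0$ everywhere, and monotonicity bounds $f$ away from zero on $[0,1]$. The same argument applies to $a_-$ after reflection. The signs agree because $\int_\T(a_+-a_-)\,dx=0$.
\end{proof}

Next we discretize the data. Given $n$, partition $\T$ into finitely many points and open arcs, where each arc has length and $m_0$ measure at most $1/n$. In each piece $J$ with $m_0(J)>0$, place one shell with momenta $\int_J(1\mp v_0)\,dm_0$. Let $q^n_\pm$ be the resulting atomic measures, and let $\xi_\pm$ be the periodic primitive of $q^n_\pm-q_\pm$ with mean zero. Then $\sup|\xi_\pm|=O(1/n)$. We keep the data for $\Phi$ and $D_\pm\Phi$, and we set
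$$
a^n_\pm=a_\pm\mp\xi_\pm,\qquad R^n(x)=R(0)+\frac12\int_0^x(a^n_+-a^n_-).
$$
The functions $a_\pm^n$ are Lipschitz between the shells and jump by $\mp q_i^\pm$ across them, from left to right. The constraints hold up to an error $O(1/n)$ in $L^\infty$. For large $n$, $a^n_\pm$ has the sign of $a_\pm$ and $|a^n_\pm|\ge a_*$ for a constant $a_*>0$.

We also multiply $\Nl$ and $k_\pm$, viewed as functions of $(U,a_+,a_-)$, by a smooth cutoff with compact support in $\{R>0\}$. We choose it to equal $1$ when $R\ge1/n$ and every component of $(U,a_+,a_-)$ is at most $n$ in absolute value. Where these inequalities hold, we say that the cutoff is {\it inactive}. For the rest of this section we omit the superscript $n$.

\begin{prop}\label{exist}
There are fields and shell trajectories on $[0,\infty)\times\T$ with the discretized data such that, for the cut off $\Nl$ and $k_\pm$, the following hold.

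$(i)$ $U$ is locally Lipschitz and $D_+D_-\Phi=\Nl$.

$(ii)$ The functions $a_\pm=D_\pm R$ are locally Lipschitz up to the boundary in each region between shells, and $D_\mp a_\pm=0$ there. They jump by $\mp q_i^\pm$ across the $i$th shell.

$(iii)$ The equations \eqref{ODE} hold except at finitely many times. At these times, shells that meet merge and their momenta add.
\end{prop}
\begin{proof}
Proposition \ref{local} gives a solution up to the first collision. At that time, we replace each group of coinciding shells by one shell carrying the sums of their momenta, and we leave the fields unchanged. The new state has the same form as the data and has fewer shells. So the construction ends after finitely many steps.
\end{proof}

\begin{defn}
The regions between shells are called {\it gaps}, and the two trajectories that bound a gap are its {\it walls}. The shells present at $t=0$ are called {\it particles}. Each later shell is a union of particles.
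\end{defn}

Every point of a gap can be joined to $\{t=0\}$ by a timelike path within that gap, namely a convex combination of the walls. We will also use the following bookkeeping. Suppose a positive quantity is attached to each shell and is additive at collisions. We assign to each particle a {\it weight} which starts at its initial value of this quantity and has the same logarithmic derivative as the value for its current shell. The value for a shell is then the sum of the weights of its particles.

Define the rapidity $\psi_i=\frac12\log(q_i^-/q_i^+)$ and the rest mass $\mu_i=e^{-\omega}\sqrt{q_i^+q_i^-}$. Then $v_i=\tanh\psi_i$. Where the cutoff is inactive, \eqref{ODE} gives
\be\label{rapidity}
\dot\psi_i=\frac{1-v_i}2\,\overline k_--\frac{1+v_i}2\,\overline k_+,\qquad \dot\mu_i=0.
\ee
For the second identity, note that $\frac{1+v_i}2k_++\frac{1-v_i}2k_-$ is the derivative of $\omega$ along the shell, computed from either side. At a collision, the new velocity is the average of the old ones with weights $m_i$. The total rest mass does not decrease, by the Cauchy--Schwarz inequality.

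\subsection{Propagation of the constraints}
Part $(ii)$ of Proposition \ref{exist} implies
\be\label{areaN}
D_\mp a_\pm=(1\pm v)q_\pm=(1-v^2)m
\ee
in the sense of distributions. We now show that the error in the constraints does not grow.

\begin{lem}\label{constraintLem}
Suppose the cutoff is inactive on $\Delta\cap\{t\le s\}$, where $\Delta$ is a triangle. There are functions $E_\pm$ of $x\pm t$ with $\sup|E_\pm|=O(1/n)$ such that, on this set,
\be\label{derivs}
\pm\partial_xa_\pm=\tfrac12(F_\pm+E_\pm)-q_\pm,\qquad \partial_ta_\pm=\tfrac12(F_\pm+E_\pm)\pm vq_\pm.
\ee
Along any path $\gamma$ with $|\dot\gamma|\le1$ in the closure of a gap, the values from within that gap satisfy
\be\label{along}
\frac d{dt}a_\pm=\frac{1\pm\dot\gamma}2(F_\pm+E_\pm)\quad\text{for almost every }t.
\ee
\end{lem}
\begin{proof}
By symmetry, we only treat the upper sign. Define $E_+=2\partial_xa_++2q_+-F_+$. The first two equations in \eqref{wave} give
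\be\label{phiIdentity}
D_\mp|D_\pm\phi|^2=-\frac1R\left(a_\pm\langle D_+\phi,D_-\phi\rangle+a_\mp|D_\pm\phi|^2\right).
\ee
In a gap we have $D_-a_+=0$, and so
$$
D_-F_+=2a_+D_-D_+\nu+\frac{a_+^2a_-}{2R^2}+\frac{a_+}2\langle D_+\phi,D_-\phi\rangle=0.
$$
As $F_+$ is quadratic in $a_+$, its jump across a shell is $2\overline k_+$ times the jump of $a_+$. Hence $D_-F_+=2\overline k_+(1+v)q_+$ in the sense of distributions. On the other hand, \eqref{areaN}, \eqref{ODE} and the additivity of $q_i^+$ give
$$
D_-(2\partial_xa_++2q_+)=2\partial_tq_++2\partial_x(vq_+)=2\overline k_+(1+v)q_+.
$$
Thus $D_-E_+=0$. Since $E_+$ is weakly continuous in $t$, it is the translate of its initial value, which is $O(1/n)$. This proves the first identity in \eqref{derivs}, and the second follows from \eqref{areaN}. Within a gap, $a_+$ is a Lipschitz function of $x+t$ with derivative $\frac12(F_++E_+)$. This gives \eqref{along}.
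\end{proof}

\subsection{Large data estimates}
Let $L$ be any integer so large that $2/L\le R\le L/2$ for the original data. Define $\U_L$ to be the union of all triangles contained in
$$
\{t\le L,\ 1/L\le R\le L\}.
$$
From now on, $C$ denotes a constant that depends only on the original data and $L$, and $n$ is assumed large in terms of $L$.

\begin{prop}\label{bounds}
The following hold on $\U_L$.

$(i)$ The cutoff is inactive, $|U|\le C$, and $1/C\le|a_\pm|\le C$. The functions $a_\pm$ keep their initial sign.

$(ii)$ $|v_i|\le1-1/C$. The weights of each particle for $q^\pm$ stay within a factor $C$ of their initial values.

$(iii)$ The first derivatives of $U$, and those of $a_\pm$ within the gaps, are bounded by $C$.
\end{prop}
\begin{proof}
Fix a triangle $\Delta\subset\U_L$. Suppose that on $\Delta\cap\{t\le s\}$ the cutoff is inactive and $a_\pm$ have their initial sign or vanish. We will prove the bounds in $(i)$ on this set. For large $n$ they strictly improve the assumption. Since $U$ and $a_\pm$ are Lipschitz along timelike paths in gaps, a continuity argument in $s$ then proves $(i)$ on $\Delta$.

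We will use the following observation twice. If $a_\pm$ and $|D_\pm\phi|$ are bounded, then so are $P$, $D_\pm Q$ and $Q$, and the last equation in \eqref{wave} then bounds $D_\pm\nu$ and $\nu$. Thus $U$ is bounded.

\par 1. {\it Contracting data.} By \eqref{areaN}, $a_\pm\le0$ is nondecreasing along $D_\mp$. So $|a_\pm|\le C$. Identity \eqref{phiIdentity} and Gronwall's inequality bound $|D_\pm\phi|$, and hence $U$. Along $D_\pm$, the function $a_\pm$ jumps down at each shell. In the gaps, \eqref{along} gives
$$
D_\pm a_\pm\le 2a_\pm D_\pm\nu+E_\pm\le-Ca_\pm+C/n.
$$
Consequently $a_\pm\le-a_*e^{-CL}+CL/n\le-1/C$.

\par 2. {\it Expanding data: the waves.} Now \eqref{areaN} gives $a_\pm\ge a_*$. Set $Y_\pm=|D_\pm\phi|/a_\pm$. By \eqref{phiIdentity},
$$
D_\mp Y_\pm\le\frac{a_\mp}{2R}(Y_\mp-Y_\pm)
$$
in the gaps, and $Y_\pm$ jumps down along $D_\mp$ at each shell. Let $Y_*$ be the supremum of $Y_+$ and $Y_-$ at $t=0$. Let $\delta(t)$ be the supremum of the positive parts of $Y_\pm-Y_*$ up to time $t$. Then $\delta(t)\le C_n\int_0^t\delta$ for some finite $C_n$, so $\delta=0$. That is,
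\be\label{Ybound}
|D_\pm\phi|\le Y_*a_\pm.
\ee

\par 3. {\it Expanding data: the shells.} Let $a^\ell>a^r$ be the left and right limits of $a_+$ at the $i$th shell, and set $j_i=\log(a^\ell/a^r)$. This quantity is additive at collisions. We apply \eqref{along} on both sides of the shell and subtract. The terms with $D_+\nu$ cancel, and we find
$$
\frac{dj_i}{dt}=\frac{(1+v_i)q_i^+}4\left(-\frac1R+\frac{R|D_+\phi|^2-2E_+}{a^\ell a^r}\right).
$$
The expression in parentheses is bounded, by \eqref{Ybound} and $a_+\ge a_*$. Furthermore,
$$
q_i^+=a^\ell(1-e^{-j_i})\le a^\ell j_i,\qquad (1+v_i)a^\ell\le2\frac d{dt}R(t,\gamma_i(t)).
$$
The second inequality holds because the derivative of $R$ along the shell is $\frac{1+v_i}2a_++\frac{1-v_i}2a_-$ on either side. Therefore
$$
\left|\frac d{dt}\log j_i\right|\le C\frac d{dt}R(t,\gamma_i(t)).
$$
As $R\le L$, the weight of each particle for $j$ grows by at most a factor $C$. The initial weights in one period sum to at most $2m_0(\T)/a_*$.

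Along a line in the direction $D_-$, the function $\log a_+$ is constant in the gaps and increases by $j_i$ at each shell. Such a line meets each particle on $\T$ at most $2L+1$ times. It follows that $a_+\le C$, and $a_-\le C$ by symmetry. Now \eqref{Ybound} bounds $|D_\pm\phi|$, and hence $U$. This completes the proof of $(i)$.

\par 4. By $(i)$ and \eqref{ODE}, the logarithmic derivatives of $q_i^\pm$ are bounded. This gives the claim on the weights. The ratio $q_i^-/q_i^+$ is then bounded above and below, which proves $(ii)$.

\par 5. The bound on the derivatives of $a_\pm$ in the gaps follows from \eqref{derivs}. It remains to bound the Lipschitz constant $\Lambda(t)$ of $D_\pm\Phi(t,\cdot)$ on $\Delta$. We have
$$
|\Nl(t,x+h)-\Nl(t,x)|\le C(1+\Lambda(t))h+Cm_t([x,x+h]).
$$
Integrate this along a null line. By $(ii)$, each particle on $\R$ spends a time at most $Ch$ between this line and its translate by $h$. The particles meeting $\Delta$ have total weight at most $C$. Hence $\Lambda(t)\le C+C\int_0^t\Lambda$, and Gronwall's inequality proves $(iii)$.
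\end{proof}

\begin{cor}\label{Hawking}
For expanding data, let $H=a_+a_-e^{-2\nu}\sqrt R$. Then $H\le e^{C/n}\sup H(0,\cdot)$ on $\U_L$.
\end{cor}
\begin{proof}
Along a timelike path $\gamma$ in a gap, \eqref{along} gives
$$
\frac d{dt}\log H=\sum_\pm\frac{1\pm\dot\gamma}2\cdot\frac{E_\pm-\frac R2|D_\pm\phi|^2}{a_\pm}\le\frac Cn.
$$
Every point of a gap is reached from $\{t=0\}$ by such a path.
\end{proof}

\subsection{Quantitative sticky particle property}
Proposition \ref{bounds} shows that $k_\pm$ is Lipschitz in the gaps. It jumps by $\pm q_i^\pm/2R$ across the $i$th shell. Therefore
\be\label{semiconvex}
\partial_xk_+\ge-C\quad\text{and}\quad\partial_xk_-\le C\quad\text{on }\U_L.
\ee
In particular, $\omega$ is semiconvex in $x$. We can now adapt the argument of \cite{Hynd}.

\begin{prop}\label{PropQSPP}
Let $\gamma\le\tilde\gamma$ be the trajectories of two particles on $\R$, and suppose $\{t\}\times[\gamma(t),\tilde\gamma(t)]\subset\U_L$. Then
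\be\label{discreteOleinik}
\dot{\tilde\gamma}(s)-\dot\gamma(s)\le\frac Cs\left(\tilde\gamma(s)-\gamma(s)\right)
\ee
for all $s\in(0,t]$ other than collision times. Consequently, \eqref{QSPP} holds for this pair.
\end{prop}
\begin{proof}
The region between the two trajectories up to time $t$ lies in $\U_L$. Both sides of \eqref{discreteOleinik} are sums over the gaps between them. So we may assume that $\gamma$ and $\tilde\gamma$ are the walls of one gap, and it is enough to consider times before this gap closes. Let $\lambda=\tilde\gamma-\gamma>0$, and let $d$ be the rapidity of $\tilde\gamma$ minus that of $\gamma$. By Proposition \ref{bounds},
$$
\dot\lambda=\theta d\quad\text{with }1/C\le\theta\le1.
$$
In view of \eqref{semiconvex}, passing from the left wall to the right wall lowers $\overline k_+$ by at most $C\lambda$ and raises $\overline k_-$ by at most $C\lambda$. As $k_\pm$ is bounded, \eqref{rapidity} gives
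$$
\dot d\le C\lambda+C|d|
$$
between collisions.

The right wall can only merge with shells arriving from its right. By the ordering of the trajectories, their velocities are no larger than its own. So its velocity does not increase at a collision. Likewise, the velocity of the left wall does not decrease. Thus $d$ can only jump down.

It follows that $\zeta=d/\lambda$ only jumps down, and that
$$
\dot\zeta\le C+C\zeta-\zeta^2/C\quad\text{when }\zeta>0.
$$
For $C'$ large in terms of $C$ and $L$, the function $C'/s$ is a strict supersolution on $(0,L]$. It exceeds $\zeta$ near $s=0$, so $\zeta\le C'/s$ throughout. This proves \eqref{discreteOleinik}, and \eqref{QSPP} follows by integration.
\end{proof}

\section{Limits of shell systems}\label{LimitSect}
We now restore the superscript $n$. The set $\U^n_L$ is a closed past set, so it has the form $\{0\le t\le T^n_L(x)\}$ with $T^n_L$ being $1$-Lipschitz. On it, $R^n$ is monotone along causal paths. If $1/L<R^n<L$ at the apex of a triangle in $\U^n_L$, the same inequalities therefore hold on the entire triangle. In that case the triangle can be enlarged, unless its height is $L$. We conclude that
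\be\label{exit}
T^n_L(x)=L\quad\text{or}\quad R^n(T^n_L(x),x)=
\begin{cases}
L&\text{for expanding data,}\\
1/L&\text{for contracting data.}
\end{cases}
\ee
As $\partial_tR^n$ is bounded on $\U^n_L$, we also have $T^n_L\ge1/C$.

Pass to a subsequence along which $T^n_L\to T_L$ uniformly for each $L$. Set $T=\sup_LT_L$ and $\Omega=\{0\le t<T(x)\}$. Then $T$ is identically $+\infty$, or it is positive and $1$-Lipschitz. Each compact subset of $\Omega$ lies in $\U^n_L$ for some $L$ and all large $n$.

\begin{thm}\label{limit}
Along a further subsequence, the following hold in $\Omega$.

$(i)$ $U^n\to U$ locally uniformly, and $U$ is locally Lipschitz.

$(ii)$ $a^n_\pm(t,\cdot)\to a_\pm(t,\cdot)$ in $L^1_{\rm loc}$ for each $t$. The limit is locally Lipschitz in $t$ with values in $L^1_{\rm loc}$.

$(iii)$ There are measures $m_t\ge0$ and a Borel $v$, locally bounded away from $\pm1$, such that $m^n_t\to m_t$ and $v^nm^n_t\to vm_t$ weakly for each $t$. The constraints \eqref{constraint} hold for each $t$.

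$(iv)$ For every continuous $f$, $f(v^n)m^n\to f(v)m$ weakly in $\Omega\cap\{t>0\}$.
\end{thm}
\begin{proof}
\underline{Proof of $(i)$--$(iii)$}. Part $(i)$ follows from Proposition \ref{bounds} and the Arzel\`a--Ascoli theorem. By \eqref{derivs}, the measures $\partial_xa^n_\pm(t,\cdot)$ and $\partial_ta^n_\pm(t,\cdot)$ have locally bounded mass, uniformly in $n$ and locally uniformly in $t$. So $(ii)$ follows from Helly's theorem and the Arzel\`a--Ascoli theorem. The first identity in \eqref{derivs} then shows that $q^n_\pm(t)$ converges for each $t$, and that the limits $q_\pm$ satisfy \eqref{constraint}. We define $m=\frac12(q_++q_-)$ and $vm=\frac12(q_--q_+)$. The bound on $v$ is inherited from Proposition \ref{bounds}.

\medskip\noindent
\underline{Proof of $(iv)$}. Fix a compact rectangle $J\times I_0\subset\Omega\cap\{t>0\}$ whose vertical sides are null for $m$. Constants may now depend on this rectangle. Let $\delta\in(0,1)$.

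Consider two particles which lie in $I_0$ simultaneously at some time in $J$, and let $t^*$ be the last such time. By Proposition \ref{PropQSPP}, their distance $\lambda$ satisfies $\dot\lambda\le C\lambda$ on $[\min J,t^*]$. So $\min(\lambda,\delta)$ has derivative at most $C\delta$ and takes values in $[0,\delta]$. Its total variation is thus at most $C\delta$; that is,
$$
\int_{\min J}^{t^*}1_{\{\lambda\le\delta\}}|\dot\lambda|\,dt\le C\delta.
$$
We multiply by the initial masses of the two particles and sum over all pairs. By Proposition \ref{bounds}$(ii)$,
\be\label{pairs}
\int_J\iint_{\{x,x'\in I_0:\,|x-x'|\le\delta\}}|v^n(t,x)-v^n(t,x')|\,dm^n_t(x)\,dm^n_t(x')\,dt\le C\delta.
\ee

Partition $I_0$ into intervals $I$ of length at most $\delta$, using vertical lines that are null for $m$. Define
$$
V^n_I(t)=\int_I(v^n)^2dm^n_t-\frac{\left(\int_Iv^ndm^n_t\right)^2}{m^n_t(I)}=\frac1{2m^n_t(I)}\iint_{I\times I}\left(v^n(t,x)-v^n(t,x')\right)^2dm^n_t\,dm^n_t,
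$$
where quotients are zero if $m^n_t(I)=0$. By \eqref{discreteOleinik}, $v^n-Cx$ is nonincreasing from shell to shell in $I_0$. So the oscillations of $v^n$ over the intervals $I$ sum to at most $C$. The intervals with $m^n_t(I)\le\sqrt\delta$ therefore contribute at most $C\sqrt\delta$ to $\sum_IV^n_I(t)$. For the other intervals we use \eqref{pairs}. Altogether,
$$
\int_J\sum_IV^n_I(t)\,dt\le C\sqrt\delta.
$$

For almost every $t$, the mass and momentum in each $I$ converge by $(iii)$. Dominated convergence and the Cauchy--Schwarz inequality give
$$
\limsup_{n\to\infty}\int_{J\times I_0}(v^n)^2dm^n\le\int_J\sum_I\frac{\left(\int_Iv\,dm_t\right)^2}{m_t(I)}\,dt+C\sqrt\delta\le\int_{J\times I_0}v^2dm+C\sqrt\delta.
$$
Now send $\delta\to0$. Consider any weak limit of the images of $m^n$ under $(t,x)\mapsto(t,x,v^n)$. It has marginal $m$ and conditional mean $v$. By the last inequality, its conditional variance vanishes in the interior of $J\times I_0$. It is thus concentrated on the graph of $v$, which proves $(iv)$.
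\end{proof}

\section{Solutions to the Einstein--dust system}\label{SolSect}
We now prove Theorem \ref{main}, using the limit from Theorem \ref{limit}. The wave equations \eqref{wave} pass to the limit by parts $(i)$ and $(ii)$ of that theorem, and the constraints hold by part $(iii)$. Part $(iv)$ with $f(v)=1-v^2$ lets us pass to the limit in \eqref{areaN}, which gives \eqref{area}. The data are attained by parts $(i)$ and $(ii)$. So we have a weak solution on $\Omega$.

\medskip\noindent
\underline{Proof of $(i)$ and $(ii)$}. On compact subsets of $\Omega$, the functions $a_\pm$ are bounded, are bounded away from zero, and have their initial sign. So $R$ is strictly monotone along causal paths.

For expanding data, $R^n\ge a_*t$. By \eqref{exit} and the Lipschitz bound on $\U^n_L$, the limit of $R(t,x)$ as $t\uparrow T_L(x)$ is at least $\min(1,a_*)L$. Hence $R\to\infty$ as $t\uparrow T(x)$. For $r>\max R(0,\cdot)$, each vertical line then meets $\{R=r\}$ exactly once in $\Omega$. This level set is a graph over $\T$. It is $1$-Lipschitz by the monotonicity of $R$, and so it is compact. The bounds on $a_\pm$ show that its Lipschitz constant is less than $1$. Since
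$$
-g(\nabla R,\nabla R)=e^{-2\omega}a_+a_-=H\sqrt R,
$$
inequality \eqref{lapse} follows from Corollary \ref{Hawking}.

For contracting data with $T$ finite, take $L>\max T$. Then \eqref{exit} shows that $R(t,x)\to1/L$ as $t\uparrow T_L(x)$. Hence $R\to0$ as $t\uparrow T(x)$.

\medskip\noindent
\underline{Proof of $(iii)$}. Let $I$ and $I'$ be disjoint small intervals centered at points $x<x'$ in the support of $m_t$, with endpoints that are null for $m_t$. By \eqref{discreteOleinik}, the $m^n_t$ average of $v^n$ over $I'$ exceeds its average over $I$ by at most $(C/t)(\sup I'-\inf I)$. We send $n\to\infty$ and then shrink the intervals. The differentiation theorem for Radon measures gives \eqref{Oleinik}.

The rest mass of a shell is constant between collisions, and the total does not decrease at a collision. So \eqref{restmass} holds for the shell systems. It passes to the limit by Theorem \ref{limit}$(iv)$.

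\medskip\noindent
\underline{Proof of $(iv)$}. We mark the classical solution with tildes and compare it with the $n$th shell system, again omitting $n$. Let $(t_0,x_0)\in\mathcal D\cap\Omega$. Choose $t_1>t_0$ and $c>0$ such that
$$
\chi(t,x)=\max\{t_1-t-(1-c)|x-x_0|,\,0\},\qquad t\ge0,\ x\in\R,
$$
has compact support in $\mathcal D\cap\Omega$. The bounds of Proposition \ref{bounds} hold on this support. For any $|w|\le1$, we have $\chi_t+w\chi_x\le-c$ where $\chi>0$. Define
$$
f=|U-\tilde U|,\qquad\alpha_\pm=a_\pm-\tilde a_\pm,\qquad \sigma=f^2+\alpha_+^2+\alpha_-^2,\qquad h_i=\mu_i\left(\cosh(\psi_i-\tilde\psi)-1\right),
$$
where $\tanh\tilde\psi=\tilde v$ is evaluated at the $i$th shell. Then $h_i$ is comparable to $m_i(v_i-\tilde v)^2$. The relative entropy is
$$
\mathcal E(t)=\int_\R\chi\sigma\,dx+\sum_i\chi(t,\gamma_i)h_i.
$$
Our choice of discretized data gives $\mathcal E(0)\to0$ as $n\to\infty$. As
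$$
h_i=\tfrac12e^{-\omega}\left(e^{\tilde\psi}q_i^++e^{-\tilde\psi}q_i^-\right)-\mu_i,
$$
$\mathcal E$ does not increase at collisions.

Each component of $U-\tilde U$ has derivative $O(\sqrt\sigma)$ in one of the directions $D_\pm$. By \eqref{derivs} and its counterpart for the classical solution,
$$
(\partial_t+\tilde v\partial_x)\alpha_\pm=O(\sqrt\sigma+1/n)\pm(v-\tilde v)q_\pm.
$$
When we pass from $\alpha_\pm$ to $\alpha_\pm^2$, the last term is multiplied by $2\overline\alpha_\pm$. The classical flow lines are geodesics, so $\tilde\psi$ satisfies the first equation in \eqref{rapidity} along them. Therefore
$$
\dot h_i\le Cm_i|v_i-\tilde v|\left(|v_i-\tilde v|+f+|\overline\alpha_+|+|\overline\alpha_-|\right).
$$
Combining these facts with Young's inequality gives, for any $\epsilon>0$,
\be\label{relent}
\dot{\mathcal E}\le C_\epsilon\mathcal E+\frac C{n^2}-c\int_{\{\chi>0\}}\sigma\,dx+\epsilon\sum_i\chi m_i\left(f^2+\overline\alpha_+^2+\overline\alpha_-^2\right).
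\ee

To estimate the last sum, note that $q_\pm=\mp\partial_x\alpha_\pm+O(1)$ by \eqref{derivs}. As $f$ is Lipschitz and $\alpha_+$ is bounded, an integration by parts gives
$$
\sum_i\chi q_i^+f^2\le C\int_\R\chi f^2dx+\int_\R|\alpha_+|\,|\partial_x(\chi f^2)|\,dx\le C\int_{\{\chi>0\}}\sigma\,dx.
$$
The jump of $\mp\alpha_\pm^3/3$ across the $i$th shell is at least $q_i^\pm\overline\alpha_\pm^2$, by Jensen's inequality. Testing $\partial_x(\alpha_\pm^3)$ against $\chi$ then gives
$$
\sum_i\chi q_i^\pm\overline\alpha_\pm^2\le C\int_\R\left(\chi\alpha_\pm^2+|\chi_x|\,|\alpha_\pm|^3\right)dx\le C\int_{\{\chi>0\}}\sigma\,dx.
$$
Since $m_i\le Cq_i^\pm$, the last two terms in \eqref{relent} have nonpositive sum for a fixed small $\epsilon$. By Gronwall's inequality, $\mathcal E\to0$ as $n\to\infty$. Thus the limit $U$ equals $\tilde U$ on $\mathcal D\cap\Omega$. The metrics agree there, and so do the stress-energy tensors by \eqref{ED}.

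Finally, suppose $(t_0,x_0)\in\mathcal D\setminus\Omega$. Then $T(x_0)\le t_0$, and $R=\tilde R$ has a finite positive limit as $t\uparrow T(x_0)$. This contradicts $(i)$ or $(ii)$. Hence $\mathcal D\subset\Omega$, and Theorem \ref{main} is proved. \qed

\appendix
\section{The shell equations between collisions}
In this appendix, $\Nl$ and $k_\pm$ are the cut off functions of section \ref{ShellSect}. Constants may depend on these functions and on the number of shells.

\begin{prop}\label{local}
Suppose we are given finitely many distinct points $\gamma_i(0)\in\T$, momenta $q_i^\pm(0)>0$, and Lipschitz data $U$ with $D_+\Phi-D_-\Phi=2\partial_x\Phi$. Suppose the data $a_\pm$ are Lipschitz between the points, jump by $\mp q_i^\pm(0)$ across them, and satisfy $a_+-a_-=2\partial_xR$.

Then there is $t^*\in(0,\infty]$ and a solution on $[0,t^*)$, with disjoint shells, which satisfies \eqref{ODE} and parts $(i)$ and $(ii)$ of Proposition \ref{exist}. If $t^*<\infty$, the solution extends to $t^*$ with the same Lipschitz regularity, and two shells meet at that time.
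\end{prop}
\begin{proof}
Let $S$ be the $1$-periodic function with $S(0)=0$ and $S(x)=\frac12-x$ on $(0,1)$. Write
\be\label{sawtooth}
a_\pm=b_\pm\mp\sum_iq_i^\pm S(x-\gamma_i).
\ee
Then $b_\pm$ is initially Lipschitz, and $\overline a_\pm$ is the value of \eqref{sawtooth} at the shell. We solve \eqref{ODE} together with
\be\label{diag}
\begin{gathered}
D_+R=a_+,\qquad D_+\Phi=\Phi^+,\qquad D_\mp\Phi^\pm=\Nl,\\
D_\mp b_\pm=\sum_i\left(\pm\dot q_i^\pm S(x-\gamma_i)+(1\pm v_i)q_i^\pm\right).
\end{gathered}
\ee
Here $\Phi^\pm$ replaces $D_\pm\Phi$ in $\Nl$ and $k_\pm$, and $\dot q_i^\pm$ stands for its expression in \eqref{ODE}. The last equation is equivalent to \eqref{areaN}.

Put $Z=(R,\Phi,\Phi^\pm,b_\pm)$. Consider the continuous triples $(Z,\gamma,q)$ on $[0,\tau]$ with the given initial values such that:
\begin{itemize}
\item $Z$ stays within distance $1$ of its initial value and is $\Lambda$-Lipschitz in $x$;
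\item each $q_i^\pm$ stays within a factor $2$ of its initial value;
\item $|\dot\gamma_i|\le1-c$, where $c>0$ is chosen so that all such momenta have speeds at most $1-c$.
\end{itemize}
For small $\tau$ the paths $\gamma_i$ are disjoint. Define a map on this set by integrating the right hand sides of \eqref{diag} along null lines, and those of \eqref{ODE} in time.

The right hand sides of \eqref{diag} are bounded. They are $C(1+\Lambda)$-Lipschitz in $x$ between the paths and have bounded jumps across them. A null line meets each path on $\R$ at most once. Displacing the line or the path by $h$ changes the crossing time by at most $h/c$. So the new $Z$ has Lipschitz constant at most $C+C\tau\Lambda$. The set is thus preserved if $\Lambda$ is large and $\tau$ is then chosen small.

For the same reason, in the supremum norm the new $Z$ changes by at most
$$
C\tau(\|\delta Z\|+\|\delta q\|)+C(1+\Lambda)\|\delta\gamma\|
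$$
when the triple changes by $(\delta Z,\delta\gamma,\delta q)$. The new $\gamma$ and $q$ change by at most $C\tau(1+\Lambda)(\|\delta Z\|+\|\delta q\|+\|\delta\gamma\|)$. For small $\tau$, the map is therefore a contraction in the norm $\|Z\|+\|q\|+\tau^{-1/2}\|\gamma\|$.

For the fixed point, $a_+-a_--2\partial_xR$ and $\Phi^+-\Phi^--2\partial_x\Phi$ are annihilated by $D_+$ and vanish initially. Hence $a_-=D_-R$ and $\Phi^-=D_-\Phi$, and we have a local solution.

Continue it to a maximal interval $[0,t^*)$ and suppose $t^*<\infty$. As $k_\pm$ is bounded, $\log q_i^\pm$ is Lipschitz on this interval. So the speeds stay away from $1$, and \eqref{diag} shows that $Z$ is bounded. The crossing estimate above gives $\Lambda(t)\le C+C\int_0^t\Lambda$ for the Lipschitz constant of $Z(t,\cdot)$, which is therefore bounded as well. The solution thus extends to $t^*$. If the shells were still distinct at $t^*$, it could be continued further.
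\end{proof}

\end{document}
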